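\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{qu}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pp}{\mathbb{P}}
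\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Zero-cycles and binary forms with square discriminant]{Quaternion polynomials, zero-cycles and binary forms with square discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Noether's problem for the alternating group acting on the field of cross-ratios of $n$ points on a line, with $n$ even. We find a subgroup of odd index whose field of invariants is stably rational over $\Q$. It follows that smooth projective models of $M_{0,n}/\fA_n$ have universally trivial Chow group of zero-cycles, and hence trivial unramified cohomology in every degree. They also satisfy weak approximation. The main step is a birational map, built from polynomials with quaternion coefficients, which turns a discriminant into a reduced norm. It also determines the Chow group of zero-cycles of every twisted alternating power of a conic. Stable rationality of $M_{0,n}/\fA_n$ itself is not decided here.
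\end{abstract}
\maketitle

\section{Introduction}
Noether's problem asks whether the field $K(x_1,\dots,x_n)^G$ is purely transcendental over $K$ for a given subgroup $G\subset\fS_n$. For alternating groups it stayed open for a long time. Maeda \cite{Mae89} solved it for $\fA_5$, and Merkurjev \cite[Theorem~6.1]{Mer20} proved that the classifying space of $\fA_n$ is $p$-retract rational for every prime $p$. Very recently, Scavia, Tschinkel and Zhang \cite{STZ} gave a positive answer for all $n$.

There is a projective version of the problem, studied by Tsunogai \cite{Tsu17}, in which the variables are replaced by their \emph{cross-ratios}. It asks about the rationality of $M_{0,n}/G$, where $M_{0,n}$ is the moduli space of $n\geq5$ distinct points on $\pp^1$. For $G=\fS_n$ this is the moduli space of binary forms, which is rational over $\C$ by Bogomolov and Katsylo \cite{BK85}. For $G=\fA_n$ we get binary forms together with a square root of the discriminant.

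Reichstein \cite{Rei20} showed that $K(x_1,\dots,x_n)^G$ is purely transcendental over the function field of $M_{0,n}/G$ exactly when $G$ has an orbit of odd size. So for odd $n$, stable rationality of $M_{0,n}/\fA_n$ follows from \cite{STZ}. For even $n$ this argument breaks down, because the generic configuration lies on a conic without rational points; see also \cite{FR18}. This is the case of the branch points of a hyperelliptic curve. A transfer argument then shows only that the cohomological obstructions to stable rationality are killed by $2$. Our first result says that they vanish.

\begin{thmA}
Let $n\geq6$ be even and let $X$ be a smooth projective model of $M_{0,n}/\fA_n$ over $\Q$. Then
\[ \deg\colon\CH_0(X_F)\longrightarrow\Z \]
is an isomorphism for every field extension $F/\Q$.
\end{thmA}

Equivalently, $X$ has an integral decomposition of the diagonal \cite{ACP17}. By \cite{Mer08}, every unramified class of $X$ with values in a cycle module is therefore constant. This covers unramified Galois cohomology in all degrees. The prime $2$ is handled by solving the stable form of the cross-ratio problem for a large subgroup of $\fA_n$.

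\begin{thmB}
For every even $n\geq6$ there is a subgroup $H_n\subset\fA_n$ of odd index such that $M_{0,n}/H_n\times\A^5$ is rational over $\Q$. If $4$ divides $n$, then $H_n$ is the Weyl group of type $D_{n/2}$ in its transitive action on $n$ letters.
\end{thmB}

We prove both theorems by working with one conic $Q$ at a time. The symmetric powers of $Q$, and of Severi--Brauer varieties in general, are well understood \cite{KS04,Kol18}. We consider the double cover $\Alt^n_d(Q)$ of $\Sym^nQ$ which parametrizes divisors of discriminant $d$; see Definition~\ref{def:alt}.

\begin{thmC}
Let $Q$ be the conic of a quaternion algebra $A$ over a field $K$ of characteristic zero, let $d\in K^\times$ and let $n\geq4$ be even. For a smooth projective model $X$ of $\Alt^n_d(Q)$, the degree map $\CH_0(X)\to\Z$ is injective. Its image is $\Z$ if $(-1)^{n/2}d$ is a reduced norm from $A$, and $2\Z$ otherwise. In the first case $X$ has a unirational parametrization of odd degree.
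\end{thmC}

The idea is as follows. Suppose that $n=2m$ with $m$ even. After passing to a cover of odd degree, we can group the $n$ points into pairs. A pair is a point of the plane containing $Q$, and the discriminant becomes the product of the values of the equation of $Q$ at $m$ such points. The symmetry of the resultant lets us exchange these $m$ points of the plane for $m$ points of $Q\times\A^1$. The latter are the eigenvectors and eigenvalues of a monic polynomial with coefficients in $A$. Up to a square, the discriminant is now the reduced norm of its constant term.

The individual tools are classical. They are rational interpolation, the description of symmetric powers in \cite{Mat68}, and the reconstruction of a matrix polynomial from its spectral data \cite{GLR82}. We are not aware of an earlier use of them for this problem. We also record that the arithmetic of these varieties gives no obstruction.

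\begin{thmD}
For every even $n\geq6$, smooth models of $M_{0,n}/\fA_n$ satisfy weak approximation over every number field.
\end{thmD}

These results fall short of a solution of the cross-ratio problem for $\fA_n$. We do not prove that $M_{0,n}/\fA_n$ is stably rational, or even retract rational, for even $n$. The statement we obtain is the analogue of Merkurjev's theorem, and it uses \cite{STZ} at the odd primes.

The paper is organized as follows. Section~\ref{sec:sym} contains the two birational maps described above. In Section~\ref{sec:alt} we apply them to alternating powers and prove Theorem~C as Theorem~\ref{thm:chow}. In Section~\ref{sec:moduli} we pass to the generic conic and obtain Theorems~B and~A. Theorem~D is proved in Section~\ref{sec:wa}.

\section{Notation and conventions}
All fields have characteristic zero and all varieties are geometrically integral. We write $X\sim Y$ if $X$ and $Y$ are birational over the ground field. For a smooth projective variety $X$, the group of zero-cycles of degree zero modulo rational equivalence is $A_0(X)$. The group $\CH_0(X)$ and its degree map are birational invariants of such $X$ \cite[Example~16.1.11]{Ful98}, and they do not change when $X$ is multiplied by a projective space.

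We denote by $A=(a,b)$ the quaternion algebra over $K$ with $\mathbf i^2=a$, $\mathbf j^2=b$ and $\mathbf{ij}=-\mathbf{ji}$. The space $P\subset A$ of pure quaternions carries the quadratic form $q(\xi)=\xi^2=-\Nrd(\xi)$, and $Q\subset\pp(P)$ is the conic $q=0$. On the affine plane of quaternions $t\,\mathbf i+u\,\mathbf j+\mathbf{ij}$ we have
\[ q(t,u)=at^2+bu^2-ab. \]

\section{Symmetric powers and quaternion polynomials}\label{sec:sym}
Throughout this section $m=2e$ is a positive even integer. If $C$ is a smooth curve, then taking graphs identifies a dense open subset of $\Sym^m(C\times\A^1)$ with the variety of pairs $(D,x)$, where $D\subset C$ is a reduced divisor of degree $m$ and $x\in H^0(\cO_D)$. We will also use that a generically injective rational map between varieties of the same dimension is birational.

\subsection{Pairs of points on a conic}
Sending $\xi$ to $Q\cap\xi^\perp$ gives an isomorphism $\pp(P)\cong\Sym^2Q$.

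\begin{lem}\label{lem:pairs}
The double cover $Q\times Q\to\Sym^2Q$ corresponds to the field extension $K(t,u)(\sqrt{q(t,u)})$ of $K(t,u)$.
\end{lem}
\begin{proof}
The fiber over the generic point $\xi$ is the scheme $Q\cap\xi^\perp$. Choose $\eta\in\xi^\perp$ with $\eta^2\neq0$. Then $\eta,\xi\eta$ is an orthogonal basis of $\xi^\perp$, in which $q$ is the form $\eta^2\cdot\langle1,-\xi^2\rangle$. Its zero scheme is obtained by adjoining a square root of $\xi^2=q(t,u)$.
\end{proof}

\subsection{Quaternion polynomials}
We identify the affine space $A^e$ with the space of monic polynomials
\[ G(T)=T^e+G_{e-1}T^{e-1}+\dots+G_0\in A[T]. \]

\begin{prop}\label{prop:quat}
There is a birational map $\Sym^m(Q\times\A^1)\dashrightarrow A^e$ over $K$ such that the image $G$ of a general point $\sum_j(\xi_j,x_j)$ satisfies
\[ \Nrd(G_0)=x_1\cdots x_m. \]
\end{prop}
\begin{proof}
We define $G$ by the equations
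\begin{equation}\label{eq:spectral}
G(x_j)\,\xi_j=0,\qquad j=1,\dots,m.
\end{equation}
They are defined over $K$, and they do not depend on the order of the points or on the scaling of the $\xi_j$. So we may check that they define a birational map over $\overline K$, where $A$ is the algebra of $2\times2$ matrices. Each $\xi_j$ is then a nilpotent matrix, determined up to a scalar by a vector $v_j$ spanning its image. The equations become
\[ (G_0\ G_1\ \cdots\ G_{e-1})\cdot w_j=-x_j^ev_j,\qquad w_j=(v_j,x_jv_j,\dots,x_j^{e-1}v_j)\in\overline K^{2e}. \]
They have a unique solution as soon as $w_1,\dots,w_m$ are linearly independent. By the Vandermonde determinant, this happens when the $x_j$ are distinct, half of the $v_j$ equal $(1,0)$ and the others equal $(0,1)$. Hence it happens generically.

The polynomial $\Nrd G(T)=\det G(T)$ is monic of degree $m$ and vanishes at the distinct values $x_j$. Therefore
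\[ \Nrd G(T)=\prod_{j=1}^m(T-x_j). \]
Since the roots are simple, $G(x_j)$ has rank one and its kernel is spanned by $v_j$. Thus $G$ determines the point we started from. Both varieties have dimension $4e$, so the map is birational. Setting $T=0$ gives the stated formula, because $m$ is even.
\end{proof}

\subsection{A reciprocity map}
We now move points from the plane onto the conic.

\begin{prop}\label{prop:recip}
There is a birational map over $K$
\[ \Sym^m\A^2\dashrightarrow\Sym^m(Q\times\A^1),\qquad \sum_i(t_i,u_i)\longmapsto\sum_j(\xi_j,x_j) \]
such that $\prod_iq(t_i,u_i)$ and $\prod_jx_j$ differ by the square of an element of the function field $K(\Sym^m\A^2)$.
\end{prop}
\begin{proof}
Let $\mathcal M\cong\A^m$ be the space of monic polynomials $p(u)$ of degree $m$. Let $W$ be the vector space of pairs $(g,h)$ of polynomials in $u$ with $\deg g\leq e$ and $\deg h\leq e-1$, so that $\dim W=m+1$. We represent a general point of $\pp(W)$ by the pair for which $g$ is monic. We will show that both symmetric powers are birational to $\mathcal M\times\pp(W)$.

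For the first one, send $(p,g,h)$ to the cycle $\sum_i(t_i,u_i)$, where the $u_i$ are the roots of $p$ and $t_i=g(u_i)/h(u_i)$. Suppose that $(p,g,h)$ and $(p,g',h')$ have the same image. Then $gh'-g'h$ has degree less than $m$ and has $m$ roots, so it is zero. On the open set of coprime pairs with monic first entry of degree $e$, this forces $(g,h)=(g',h')$. Hence the map $\mathcal M\times\pp(W)\dashrightarrow\Sym^m\A^2$ is birational.

For the second one, consider the polynomial $g(u)-t\,h(u)$, which has degree at most $e$. The function $t$ on $Q$ does not lie in $K(u)$, so restriction to $Q$ gives an injective map $W\to H^0(Q,\cO_Q(e))$. Both spaces have dimension $m+1$, and taking zero divisors gives an isomorphism $\pp(W)\cong\Sym^mQ$. Let $D=\sum_j\xi_j$ be the divisor of a general pair $(g,h)$. It lies in the affine plane, and the values $u'_j=u(\xi_j)$ are distinct. A monic polynomial of degree $m$ takes prescribed values at the $u'_j$ in exactly one way. Therefore
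\[ (p,g,h)\longmapsto\sum_j(\xi_j,x_j),\qquad x_j=p(u'_j), \]
is a birational map onto $\Sym^m(Q\times\A^1)$.

It remains to compare the two products. Consider the polynomial
\[ F(u)=a\,g(u)^2+(bu^2-ab)\,h(u)^2 \]
of degree at most $m$. As a function on $Q$ it equals $a(g-th)(g+th)$, so it is nonzero and vanishes at every $u'_j$. Hence $F=c\prod_j(u-u'_j)$, where the leading coefficient $c$ is a nonzero rational function on $\pp(W)$ defined over $K$. We also have $F(u_i)=h(u_i)^2q(t_i,u_i)$. Since $m$ is even,
\[ \Big(\prod_ih(u_i)\Big)^2\prod_iq(t_i,u_i)=c^m\prod_{i,j}(u_i-u'_j)=(c^e)^2\prod_jx_j.\qedhere \]
\end{proof}

\section{Alternating powers of a conic}\label{sec:alt}
\subsection{Twisted discriminant covers}
\begin{Def}\label{def:alt}
Let $C$ be a smooth curve over $K$, let $d\in K^\times$ and let $G\subset\fS_n$ be a subgroup which is not contained in $\fA_n$. We let $G$ act on $K[s]/(s^2-d)$ by $\sigma(s)=\operatorname{sgn}(\sigma)s$ and put
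\[ V_d(C,G)=\big(C^n\times\Spec K[s]/(s^2-d)\big)/G. \]
The \emph{twisted alternating power} of $C$ is $\Alt^n_d(C)=V_d(C,\fS_n)$.
\end{Def}

Thus $V_1(C,G)=C^n/(G\cap\fA_n)$. If its function field is obtained from that of $C^n/G$ by adjoining $\sqrt\delta$, then the function field of $V_d(C,G)$ is obtained by adjoining $\sqrt{d\delta}$. The natural map $V_d(C,G)\to\Alt^n_d(C)$ is finite of degree $[\fS_n:G]$.

For the affine line we have the following result.

\begin{thm}[{\cite[Propositions~3 and~4]{STZ}}]\label{thm:stz}
For $n\geq2$ there are algebraically independent elements $w_1,\dots,w_n$ with
\[ K(x_1,\dots,x_n)^{\fS_n}=K(w_1,\dots,w_n),\quad K(x_1,\dots,x_n)^{\fA_n}=K(\sqrt{w_1},w_2,\dots,w_n). \]
In particular, $\Alt^n_d(\A^1)$ is rational over $K$ for every $d\in K^\times$.
\end{thm}

In the notation of \cite{STZ}, one replaces the generator $c_1$ by $w_1=1+\sum_j4^jc_j$.

Now let $n\geq4$ be even. We write $B_m\subset\fS_{2m}$ for the stabilizer of the partition $\{1,2\},\dots,\{2m-1,2m\}$ and define
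\[ G_n=\begin{cases}B_m&\text{if }n=2m\text{ with }m\text{ even},\\ B_m\times\fS_2&\text{if }n=2m+2\text{ with }m\text{ even}.\end{cases} \]
The index of $G_n$ in $\fS_n$ is $1\cdot3\cdots(2m-1)$ in the first case. In the second case it is this number multiplied by $(m+1)(2m+1)$. So the index is always odd. For $d\in K^\times$ we consider the smooth quadric threefold
\[ \Phi_d=\{y^2=d\Nrd(g)\}\subset\pp(A\oplus K). \]
It has a $K$-point if and only if $d\in\Nrd(A^\times)$. Indeed, a point with $y\neq0$ exists exactly when $d$ is a reduced norm. A point with $y=0$ forces $A$ to be split, and then every $d$ is a reduced norm.

\begin{thm}\label{thm:quadric}
Let $n\geq4$ be even and put $\varepsilon=(-1)^{n/2}$. Then
\[ V_d(Q,G_n)\sim\Phi_{\varepsilon d}\times\pp^{n-3}. \]
\end{thm}
\begin{proof}
Suppose first that $n=2m$ with $m$ even. We have $Q^n/B_m=\Sym^m(\Sym^2Q)\sim\Sym^m\A^2$. By Lemma~\ref{lem:pairs}, the product $\prod_i\sqrt{q(t_i,u_i)}$ is a rational function on $(Q\times Q)^m$. It is fixed by the permutations of the $m$ factors, which are even. It changes sign under each transposition $(2i-1\ \,2i)$. So $B_m$ acts on it by the sign character, and $V_d(Q,G_n)$ is birational to the double cover
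\[ y^2=d\prod_{i=1}^mq(t_i,u_i) \]
of $\Sym^m\A^2$. By Propositions~\ref{prop:recip} and~\ref{prop:quat}, this is birational to the double cover $y^2=d\Nrd(G_0)$ of $A^{m/2}$. That cover is the product of the affine cone over $\Phi_d$ with $\A^{n-4}$.

If $n=2m+2$, there is one more pair, given by a point $\xi=t\,\mathbf i+u\,\mathbf j+\mathbf{ij}$ of $\A^2$. The same argument leads to the double cover
\[ y^2=d\,q(\xi)\Nrd(G_0)=-d\Nrd(\xi G_0) \]
of $\A^2\times A^{m/2}$. Taking $\xi G_0$ as a new coordinate in place of $G_0$, we get the product of the affine cone over $\Phi_{-d}$ with $\A^{n-4}$.
\end{proof}

\subsection{Zero-cycles}
We need the usual transfer argument.

\begin{lem}\label{lem:transfer}
Let $f\colon Y\dashrightarrow X$ be a dominant rational map of smooth projective $K$-varieties whose generic fiber has a closed point of degree $r$. Let $F/K$ be a field extension.
\begin{enumerate}
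\item If $A_0(Y_F)=0$, then $r\cdot A_0(X_F)=0$.
\item We have $r\cdot\deg\CH_0(X_F)\subset\deg\CH_0(Y_F)\subset\deg\CH_0(X_F)$.
\end{enumerate}
\end{lem}
\begin{proof}
By resolution of singularities and birational invariance, we may assume that $f$ is a morphism. The closure $Z\subset Y$ of the given point is finite and flat of degree $r$ over a dense open subset $U\subset X$. Every class in $\CH_0(X_F)$ is represented by a cycle $z$ supported on $U_F$ \cite[p.~599]{CT05}. Its flat pullback to $Z_F$ is a zero-cycle $z'$ on $Y_F$ with $f_*z'=rz$. Both statements follow, since $f_*$ preserves degrees.
\end{proof}

\begin{thm}\label{thm:chow}
Let $n\geq4$ be even, let $\varepsilon=(-1)^{n/2}$ and let $X$ be a smooth projective model of $\Alt^n_d(Q)$. Then $A_0(X)=0$, and $X$ has a zero-cycle of degree two. Moreover, the following are equivalent:
\begin{enumerate}
\item $\varepsilon d\in\Nrd(A^\times)$.
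\item There is a dominant rational map $\pp^n\dashrightarrow X$ of odd degree.
\item $X$ has a zero-cycle of odd degree.
\end{enumerate}
\end{thm}
\begin{proof}
Over $K(Q)$ the conic becomes a projective line. So Theorem~\ref{thm:stz} gives $X\times Q\sim\pp^n\times Q$, and hence $A_0(X\times Q)=A_0(Q)=0$. The generic fiber of $X\times Q\to X$ has a point of degree at most two. By Lemma~\ref{lem:transfer}, the group $A_0(X)$ is killed by $2$.

On the other hand, Theorem~\ref{thm:quadric} gives a dominant rational map
\begin{equation}\label{eq:odd}
\Phi_{\varepsilon d}\times\pp^{n-3}\dashrightarrow X
\end{equation}
of odd degree $[\fS_n:G_n]$. The group $A_0$ of a smooth quadric of positive dimension vanishes \cite{Swa89}. So $A_0(X)$ is also killed by an odd integer, and therefore it is zero. The quadric has a zero-cycle of degree two, and by Lemma~\ref{lem:transfer} so does $X$.

If (1) holds, then $\Phi_{\varepsilon d}$ has a $K$-point and is rational, so \eqref{eq:odd} gives (2). If (2) holds, then $X(K)$ is Zariski dense, which gives (3). If (3) holds, then $\Phi_{\varepsilon d}$ has a zero-cycle of odd degree by Lemma~\ref{lem:transfer}. By Springer's theorem it has a $K$-point, and (1) follows.
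\end{proof}

\begin{ex}
Let $Q$ be the real conic without real points, so that the nonzero reduced norms are the positive numbers. A reduced divisor of degree $n$ on $Q$ has coordinate ring $\C^{n/2}$, whose discriminant is $(-1)^{n/2}$. This agrees with condition (1).
\end{ex}

\section{Fields of cross-ratios}\label{sec:moduli}
In this section $a,b$ are indeterminates and $Q$ is the conic of $(a,b)$ over $K=\Q(a,b)$. The next lemma is a standard double fibration argument.

\begin{lem}\label{lem:generic}
Let $n\geq5$ and $H\subset\fS_n$. The function field of $Q^n/H$ is isomorphic over $\Q$ to that of $M_{0,n}/H\times\A^5$.
\end{lem}
\begin{proof}
Let $U\subset\GL_2\times\GL_2$ be the variety of pairs $(I,J)$ with $IJ=-JI$. Such matrices have trace zero, so their squares are scalars. The map
\[ U\to\G_m^2,\qquad(I,J)\mapsto(I^2,J^2) \]
is the $\PGL_2$-torsor of isomorphisms from $(a,b)$ to the matrix algebra. Consider a birational quotient
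\[ Y=\big((\pp^1)^n/H\times U\big)/\PGL_2. \]
Its generic fiber over $\G_m^2$ is birational to $Q^n/H$.

No nontrivial automorphism of $\pp^1$ preserves a general set of $n\geq5$ points. So $(\pp^1)^n/H$ is generically a $\PGL_2$-torsor over $M_{0,n}/H$. Let $A'$ be the corresponding quaternion algebra over the function field. The generic fiber of $Y$ over $M_{0,n}/H$ is birational to the variety of anticommuting pairs of units in $A'$. To give such a pair, one chooses an invertible pure quaternion and then an invertible element of the orthogonal plane. Hence this variety is open in a vector bundle of rank two over an open subset of $\A^3$, and it is rational of dimension five.
\end{proof}

We put $H_n=G_n\cap\fA_n$. Its index in $\fA_n$ equals $[\fS_n:G_n]$, so it is odd. For $n$ divisible by $4$, it is the Weyl group of type $D_{n/2}$.

\begin{proof}[Proof of Theorem B]
We have $Q^n/H_n=V_1(Q,G_n)$. By Theorem~\ref{thm:quadric}, its function field is purely transcendental over that of the affine quadric
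\[ g_0^2-ag_1^2-bg_2^2+abg_3^2=(-1)^{n/2} \]
over $\Q(a,b)$. This equation is linear in $a$, so the function field of the quadric is $\Q(b,g_0,g_1,g_2,g_3)$. Now apply Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The map $M_{0,n}/H_n\to M_{0,n}/\fA_n$ has odd degree, and its source is stably rational by Theorem~B. By Lemma~\ref{lem:transfer}, the degree map of $X_F$ is surjective and $A_0(X_F)$ is killed by an odd integer.

Next consider the map $M_{0,n+1}/\fA_n\to M_{0,n}/\fA_n$ which forgets the last point. Its generic fiber is open in a conic, so it has a closed point of degree at most two. Placing the last point at infinity shows that $\A^n/\fA_n$ is generically a torsor over $M_{0,n+1}/\fA_n$ under $\G_a\rtimes\G_m$. Torsors under this group over a field are trivial, so
\[ M_{0,n+1}/\fA_n\times\A^2\sim\A^n/\fA_n. \]
The right-hand side is rational by Theorem~\ref{thm:stz}. By Lemma~\ref{lem:transfer}, the group $A_0(X_F)$ is killed by $2$ as well. Hence it is zero.
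\end{proof}

\section{Weak approximation}\label{sec:wa}
Let $K$ be a number field and let $n\geq4$ be even. We write $\Alt^n_d(C)^\circ$ for the smooth open subset of $\Alt^n_d(C)$ lying over the reduced divisors. Its points over a field $F\supset K$ are the pairs $(D,\iota)$, where $D\subset C_F$ is a reduced divisor of degree $n$ and $\iota$ is an isomorphism from the discriminant algebra of $H^0(\cO_D)$ to $F[s]/(s^2-d)$.

\begin{prop}\label{prop:wa}
Suppose that $Z=\Alt^n_d(Q)^\circ$ has points over all completions of $K$. Then $Z(K)$ is dense in $\prod_{v\in S}Z(K_v)$ for every finite set $S$ of places.
\end{prop}
\begin{proof}
We may enlarge $S$ so that it contains the places where $A$ is ramified. Let $(D_v,\iota_v)\in Z(K_v)$ be given for $v\in S$. Embedding each $D_v$ in the affine line gives local points of $\Alt^n_d(\A^1)^\circ$. This variety is rational by Theorem~\ref{thm:stz}, so these points can be approximated by a $K$-point. By Krasner's lemma, we obtain an \'etale $K$-algebra $E$ with an identification $\iota$ of its discriminant algebra, such that
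\[ (E,\iota)\otimes K_v\cong(H^0(\cO_{D_v}),\iota_v)\qquad\text{for all }v\in S. \]

The conic $Q$ has a point over every completion of every factor of $E$. Above $S$ such points are supplied by the $D_v$, and elsewhere $A$ is split. By the Hasse principle for conics, $Q_E\cong\pp^1_E$. So the Weil restriction $R_{E/K}Q_E$ is rational. Its open subset of closed embeddings $\Spec E\to Q$ maps to $Z$ by means of $\iota$, and each $(D_v,\iota_v)$ lifts to this subset. Weak approximation on a smooth rational variety finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\mathcal Z\to\G_m^2$ be the smooth family whose fiber over $(a,b)$ is $\Alt^n_1(Q)^\circ$ for the conic of $(a,b)$. It has rational points, for instance over $(1,1)$. By Lemma~\ref{lem:generic} it is stably birational to $M_{0,n}/\fA_n$, so it is enough to prove weak approximation for $\mathcal Z$.

Let local points of $\mathcal Z$ be given at a finite set $S$ of places. We may assume that $S$ contains the archimedean places. Choose $(a,b)\in(K^\times)^2$ close to the images of these points. By the implicit function theorem, the fiber over $(a,b)$ has $K_v$-points close to the given ones for $v\in S$. At the other places the reduced norm is surjective, so the fiber has $K_v$-points by Theorem~\ref{thm:chow}. Now Proposition~\ref{prop:wa} applies to this fiber.
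\end{proof}

Theorem~\ref{thm:chow} shows that $\Alt^n_d(Q)$ and $\Phi_{\varepsilon d}$ have the same Chow group of zero-cycles over every extension of the ground field. We do not know whether this comes from a birational equivalence.

\begin{qu}
For even $n\geq4$, is $\Alt^n_d(Q)$ stably birational to $\Phi_{\varepsilon d}$?
\end{qu}

By the proof of Theorem~B, a positive answer would imply that $M_{0,n}/\fA_n$ is stably rational over $\Q$ for all even $n\geq6$.

\end{document}
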